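# Endomorphism rings of finite global dimension over artin algebras and orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama proved that any module over an artin algebra, and any lattice over an order in a semisimple algebra, is a direct summand of one whose endomorphism ring is quasi-hereditary of finite global dimension. We give a short proof that treats both cases at once and yields an explicit bound for orders as well. We also give a short proof of his theorem on the function $r_\Lambda$ under finite equivalences.

&nbsp;

Auslander's representation dimension [A1] is an infimum of global dimensions of endomorphism rings. Iyama showed in [I1] that it is finite for artin algebras. In [I2] he developed the theory of rejective chains and obtained the statement in the abstract, for artin algebras and orders [I2; 2.5.2, 3.5.2, 4.1.1]. We regard this as the main theorem of [I2]. For artin algebras, Ringel [R1] gave a concise proof through strongly quasi-hereditary algebras, and Conde [C] gave another through the Gabriel–Roiter measure.

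In §1 we prove the whole theorem (§1.2), with two simplifications.

The first concerns the global dimension. We read off the bound from one inclusion (§1.2.2) by one diagram chase (§1.2.3). This needs no rejective chain, and none of the layers, standard modules and inductions over composition factors used in [R1]. We do not even decompose a module into indecomposables. The rejective chain and the heredity chain come afterwards, from the same inclusion.

The second concerns orders. In [I2; 2.5.1] one repeatedly replaces a lattice by its radical over its endomorphism ring. To reach a complete chain, one needs the ascending chain condition for orders, the idealizer criterion for hereditary orders, and an identification of the last term with the lattices over a hereditary overring. We change the recursion so that it never removes the largest sublattice over a fixed maximal order. It then ends by Nakayama's lemma, just as for artin algebras, and its length is bounded explicitly.

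Several ingredients are not ours. For artin algebras the recursion is that of [I1]. The generation argument in §1.2.2 appears in [I2; 2.5] and [R1], and the chase is a functorial form of step (i) in the proof of [I2; 2.2.2]. The passage from monic approximations to heredity ideals follows [I1] and [I2; 3.2]. For a reduced curve singularity $\Lambda$ and the lattice $\Lambda$ itself, Leuschke [L] already obtained a bound from the length of the normalization modulo $\Lambda$.

The last section of [I2] has a main theorem of its own, on finite equivalences [I2; 5.5, 4.2]. In §2, which is independent of §1, we prove it by comparing two quivers (§2.2). Almost split sequences replace the $\tau$-categories, relative Auslander–Reiten duality and injective resolutions of functors used in [I2]. The invariance of the representation dimension under stable equivalence of artin algebras is due to Guo [G] and Dugas [D].

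No result of [I2] is assumed in our proofs.

**0.1 Notations** We consider two cases.

1. $\Lambda$ is an artin algebra, and $\mathfrak M_\Lambda:=\operatorname{mod}\Lambda$.
2. $\Lambda$ is an order over a complete discrete valuation ring $R$ with quotient field $K$, the algebra $\Lambda\otimes_RK$ is semisimple, and $\mathfrak M_\Lambda:=\operatorname{lat}\Lambda$.

We write $m(+1)$ for $m$ in the first case and $m+1$ in the second. The usual duality is $D$. Maps act on the right, so $fg$ means $f$ followed by $g$.

The category $\mathfrak M_\Lambda$ is Krull–Schmidt, and the maps in its Jacobson radical are called *radical*. The Jacobson radical of a ring $\Gamma$ is $J_\Gamma$. Endomorphism rings in $\mathfrak M_\Lambda$ are noetherian and semiperfect. Hence their global dimension can be computed from minimal projective resolutions of finitely generated modules, on either side.

Subcategories are full and closed under finite direct sums and summands. Those of the form $\operatorname{add}N$ are *finite*. The maps factoring through a subcategory $\mathcal C$ form an ideal $[\mathcal C]$. A *right $\mathcal C$-approximation* of $X$ is a map $Y\to X$ with $Y\in\mathcal C$ through which all maps from $\mathcal C$ to $X$ factor.

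Put $g_\Lambda(\operatorname{add}N):=\operatorname{gl.dim}\operatorname{End}_\Lambda(N)$. For a finite $\mathcal C$, let $r_\Lambda(\mathcal C)$ be the infimum of $g_\Lambda$ over the finite subcategories containing $\mathcal C$. Put $r_\Lambda(M):=r_\Lambda(\operatorname{add}M)$, $|r_\Lambda|:=\sup_Mr_\Lambda(M)$ and $\operatorname{rep.dim}\Lambda:=r_\Lambda(\Lambda\oplus D\Lambda)$.

**0.2 Notations** If $\Lambda$ is an order, fix a maximal order $\Delta\supseteq\Lambda$ in $\Lambda\otimes_RK$. We use the classical facts that $\Delta$ exists, that every $\Delta$-lattice is projective over $\Delta$, and that the endomorphism ring of a $\Delta$-lattice is a maximal order [Re; §§12, 13, 17], [CR; §26].

Let $tM$ be the largest $\Delta$-sublattice of a $\Lambda$-lattice $M$. Maps of $\Lambda$-lattices extend linearly over $\Lambda\otimes_RK$. Hence $\operatorname{lat}\Delta$ is full in $\operatorname{lat}\Lambda$, and any map $M\to M'$ sends $tM$ into $tM'$. If $0\ne a\in R$ satisfies $a\Delta\subseteq\Lambda$, then $aM\subseteq tM$. Thus $M/tM$ has finite length.

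If $\Lambda$ is an artin algebra, put $\Delta:=0$ and $tM:=0$. In both cases, $\ell(M)$ denotes the length of $M/tM$ as a $(\Lambda,\operatorname{End}_\Lambda(M))$-bimodule.

## 1 Finiteness of global dimension

**1.1 Definition** (1) [I2; 2.2] A chain $\mathcal C_m\subseteq\cdots\subseteq\mathcal C_0$ of subcategories of $\mathfrak M_\Lambda$ is a *complete $\Lambda$-total right rejective chain* of length $m$ if the following conditions hold.

- (i) For $i<m$, every object of $\mathcal C_i$ has a right $\mathcal C_{i+1}$-approximation that is an injective map.
- (ii) For $i<m$, every radical map in $\mathcal C_i$ factors through $\mathcal C_{i+1}$.
- (iii) $\mathcal C_m$ is zero (artin algebra case), or is the category of lattices over a hereditary overring of $\Lambda$ (order case).

*Left* chains are the images under $D$ of right chains over $\Lambda^{op}$.

(2) An ideal $I$ of an artin algebra $\Gamma$ is *heredity* if $I^2=I$, $IJ_\Gamma I=0$ and $I$ is a projective left module. The algebra is *quasi-hereditary* if there are ideals $0=I_m\subseteq\cdots\subseteq I_0=\Gamma$ with each $I_i/I_{i+1}$ heredity in $\Gamma/I_{i+1}$ [CPS]. An order $\Gamma$ is *quasi-hereditary* if, for some idempotent $e$, the order $e\Gamma e$ is maximal and $\Gamma/\Gamma e\Gamma$ is a quasi-hereditary artin algebra [KW].

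**1.2 Theorem** *Any $M\in\mathfrak M_\Lambda$ is a direct summand of some $N\in\mathfrak M_\Lambda$ with the following properties, where $\Gamma:=\operatorname{End}_\Lambda(N)$ and $m$ is an integer with $m\le\ell(M)$.*

*(1) $\operatorname{gl.dim}\Gamma\le m(+1)$.*

*(2) $\operatorname{add}N$ has a complete $\Lambda$-total right rejective chain of length $m$.*

*(3) $\Gamma$ is quasi-hereditary.*

*In particular, $r_\Lambda(M)\le\ell(M)(+1)$, and $\operatorname{rep.dim}\Lambda$ is finite.*

Applying the theorem to $DM$ gives the version with left chains, with $\ell(DM)$ in place of $\ell(M)$. For artin algebras both numbers equal the bimodule length of $M$, which is the bound in [I2; 2.5.2].

**1.2.1 Construction** Replace $M$ by $M\oplus\Delta$. This does not change $M/tM$ and does not increase $\ell(M)$. Now $T:=tM$ satisfies $\operatorname{add}T=\operatorname{lat}\Delta$. Define
$$M_0:=M,\qquad M_{i+1}:=M_iJ_{\operatorname{End}_\Lambda(M_i)}+T .$$

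Since $T=tM_i$, both $T$ and $M_{i+1}$ are stable under $\operatorname{End}_\Lambda(M_i)$. By induction, every $M_i$ is stable under $\operatorname{End}_\Lambda(M)$. If $M_i\neq T$, then Nakayama's lemma for the $\operatorname{End}_\Lambda(M_i)$-module $M_i/T$ gives $M_{i+1}\ne M_i$. Hence $M_m=T$ for some $m\le\ell(M)$. We stop the recursion there and put
$$N:=M_0\oplus\cdots\oplus M_m,\qquad \mathcal C_i:=\operatorname{add}(M_i\oplus\cdots\oplus M_m),\qquad M_{m+1}:=J_\Delta T\in\mathcal C_m .$$

A map from a projective $\Delta$-module to $T$ is radical exactly when its image lies in $J_\Delta T$. In particular, the inclusion $M_{m+1}\to M_m$ is radical.

**1.2.2 Lemma** *For $0\le i\le m$, any radical map $Y\to M_i$ with $Y\in\mathcal C_i$ has its image in $M_{i+1}$.*

*Proof.* We have just seen this for $i=m$. Let $i<m$. We may take $Y=M_j$ with $i\le j\le m$. Each step of the recursion produces the sum of $T$ and of images of the preceding term, and all maps send $T$ into $T$. So, by induction on $j$, the module $M_j$ is the sum of $T$ and of the images of maps $\varphi:M_i\to M_j$. A radical map $f:M_j\to M_i$ sends $T$ into $T$, and each $\varphi f$ lies in $J_{\operatorname{End}_\Lambda(M_i)}$. Thus $M_jf\subseteq M_{i+1}$. ∎

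**1.2.3 Proof of 1.2(1)** View right $\Gamma$-modules as covariant additive functors $W$ on $\operatorname{add}N$. The finitely generated projectives are the functors $\operatorname{Hom}_\Lambda(Y,-)$ with $Y\in\operatorname{add}N$. Call $W$ *torsion-free* if the maps $W(M_{j+1})\to W(M_j)$ induced by the inclusions are injective for all $j\le m$. Submodules of the projectives above are torsion-free.

Let $W$ be torsion-free, with a projective cover
$$0\to W'\to\operatorname{Hom}_\Lambda(Y,-)\to W\to0,\qquad Y\in\mathcal C_i .$$
We claim that $W'(M_{j+1})\to W'(M_j)$ is surjective for every $j\le i$. An element $f$ of $W'(M_j)$ is a radical map $Y\to M_j$. By 1.2.2 it comes from a map $f':Y\to M_{j+1}$. The class of $f'$ in $W(M_{j+1})$ goes to zero in $W(M_j)$, so it is zero. Hence $f'\in W'(M_{j+1})$, as claimed.

If $i<m$, the claim shows that $W'$ is generated by its values at $M_{i+1},\dots,M_m$. So its projective cover is $\operatorname{Hom}_\Lambda(Y',-)$ with $Y'\in\mathcal C_{i+1}$. If $i=m$, every $W'(M_j)$ is the image of $W'(M_{m+1})$ under a radical map, so $W'=0$ by Nakayama's lemma.

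Since $W'$ is again torsion-free, we can iterate. The minimal projective resolution of any finitely generated torsion-free module therefore has the form
$$0\to\operatorname{Hom}_\Lambda(Y_m,-)\to\cdots\to\operatorname{Hom}_\Lambda(Y_0,-),\qquad Y_i\in\mathcal C_i ,$$
where $Y_m=0$ for artin algebras. This applies to the first syzygy of every finitely generated right $\Gamma$-module. Hence $\operatorname{gl.dim}\Gamma\le m(+1)$. ∎

**1.2.4 Proof of 1.2(2)** Condition 1.1(1)(iii) holds because $\mathcal C_m=\operatorname{lat}\Delta$. For (i) and (ii), it suffices to consider maps into an indecomposable $X\in\mathcal C_i$ outside $\mathcal C_{i+1}$.

Such an $X$ is a summand of $M_i$. Since $M_{i+1}$ is stable under the projection onto $X$, the module $X':=X\cap M_{i+1}$ is a summand of $M_{i+1}$. By 1.2.2, every radical map from $\mathcal C_i$ to $X$ lands in $X'\in\mathcal C_{i+1}$, which gives (ii). All maps from $\mathcal C_{i+1}$ to $X$ are radical, so the inclusion $X'\to X$ gives (i). ∎

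**1.2.5 Proof of 1.2(3)** Put $I_i:=[\mathcal C_i](N,N)$, an idempotent ideal of $\Gamma$. Composing the maps in 1.1(1)(i) gives an injective right $\mathcal C_i$-approximation $N_i\to N$. Thus $I_i\cong\operatorname{Hom}_\Lambda(N,N_i)$ is a projective left $\Gamma$-module. Hence $I_i/I_{i+1}=I_i/I_{i+1}I_i$ is projective over $\Gamma/I_{i+1}$. Condition 1.1(1)(ii) gives $I_iJ_\Gamma I_i\subseteq I_{i+1}$. For artin algebras $I_m=0$, and we are done.

For orders, $I_m=\Gamma e\Gamma$, where $e$ is the projection onto $M_m=T$. The order $e\Gamma e=\operatorname{End}_\Delta(T)$ is maximal. For $a$ as in 0.2, multiplication by $a$ on each $M_i$ factors through $T$, so $a\in I_m$. Hence $\Gamma/I_m$ is an artin algebra, and the ideals $I_i/I_m$ make it quasi-hereditary. ∎

**1.3 Remark** (1) The argument of 1.2.3 also proves [I2; 2.2.2], which concerns an arbitrary chain of finite subcategories as in 1.1(1). For $i<m$, let $M_i$ be the sum of the indecomposables of $\mathcal C_i$ outside $\mathcal C_{i+1}$, and use its injective right $\mathcal C_{i+1}$-approximation in place of $M_{i+1}\to M_i$. Let $M_m$ be an additive generator of $\mathcal C_m$, and let $M_{m+1}$ be its radical over the hereditary overring (zero for artin algebras). Then 1.2.2 holds by definition, and 1.2.3 gives $g_\Lambda(\mathcal C_0)\le m(+1)$. Applied to the torsion-free modules $\operatorname{Hom}_\Lambda(X,-)$, it also shows that every $X\in\mathfrak M_\Lambda$ has a left $\mathcal C_0$-resolution of length less than $m(+1)$.

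(2) For orders, our $N$ differs in general from the module of [I2; 2.5.1]. The termination of that particular recursion is the step we avoid, and we do not reprove it.

## 2 Finite equivalence

**2.1 Definition** We use the following facts from Auslander–Reiten theory ([ARS; V] for artin algebras, [A2], [A3] for orders).

- Every indecomposable $Z\in\mathfrak M_\Lambda$ has a *source map* $u_Z:Z\to\theta Z$, that is, a minimal left almost split map.
- If $Z$ is not injective in $\mathfrak M_\Lambda$, there is an almost split sequence $0\to Z\xrightarrow{u_Z}\theta Z\xrightarrow{v_Z}\tau^-Z\to0$. Its end term is indecomposable and non-projective, and it determines $Z$.
- If $Z$ is injective, $u_Z$ is an epimorphism in $\mathfrak M_\Lambda$. We then put $\tau^-Z:=0$ and $v_Z:=0$.
- Each indecomposable receives irreducible maps from only finitely many indecomposables.

For a finite subcategory $\mathcal X$, let $\widehat{\mathcal X}$ be generated by $\mathcal X$ and the indecomposables $Z$ with $\tau^-Z\in\mathcal X$ or $\theta Z\in\mathcal X$. By the facts above, $\widehat{\mathcal X}$ is finite and contains $D\Lambda$. When $\Lambda\in\mathcal X$, its indecomposables form the set $\widehat s_{\mathcal X}$ of [I2; 5.5].

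**2.2 Theorem** *Let $\Lambda$ and $\Lambda'$ be as in 0.1, possibly of different kinds, and not representation-finite. Let $F:\mathfrak M_\Lambda/[\mathcal X]\to\mathfrak M_{\Lambda'}/[\mathcal X']$ be an equivalence, where $\mathcal X\ni\Lambda$ and $\mathcal X'\ni\Lambda'$ are finite. Write $\mathcal C\mapsto\mathcal C'$ for the induced bijection between the finite subcategories containing $\mathcal X$ and those containing $\mathcal X'$.*

*(1) $\widehat{\mathcal X}$ corresponds to $\widehat{\mathcal X'}$.*

*(2) If $\mathcal C\supseteq\widehat{\mathcal X}$, then $g_\Lambda(\mathcal C)=g_{\Lambda'}(\mathcal C')$ and $r_\Lambda(\mathcal C)=r_{\Lambda'}(\mathcal C')$.*

*(3) $|r_\Lambda|=|r_{\Lambda'}|$.*

*(4) If $\mathcal X=\operatorname{add}\Lambda$ and $\mathcal X'=\operatorname{add}\Lambda'$, then $\operatorname{rep.dim}\Lambda=\operatorname{rep.dim}\Lambda'$.*

Part (3) holds for any equivalence modulo finite subcategories, since these can be enlarged to contain the projectives. In the representation-finite case, the same proof compares $\max\{g_\Lambda,2\}$ with $\max\{g_{\Lambda'},2\}$. The algebras $k$ and $k[x]/(x^2)$, with both factor categories zero, show that $g$ itself need not be preserved then.

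**2.2.1** Let $\mathcal C=\operatorname{add}N$ contain $\Lambda\oplus D\Lambda$. For $Y\in\mathfrak M_\Lambda$, let $\Omega_{\mathcal C}Y$ be the kernel of its minimal right $\mathcal C$-approximation, which is surjective. Let $Q_{\mathcal C}$ be the quiver on the indecomposables outside $\mathcal C$, with an arrow $Y\to Z$ when $Z$ is a summand of $\Omega_{\mathcal C}Y$. The following is a restatement of Auslander's formula [A1].

**Lemma** *If $\Lambda$ is not representation-finite, then $g_\Lambda(\mathcal C)-3$ is the supremum of the numbers of arrows in paths of $Q_{\mathcal C}$.*

*Proof.* Since $D\Lambda\in\mathcal C$, the objects of $\mathfrak M_\Lambda$ are exactly the kernels of maps in $\mathcal C$. So the second syzygies of finitely generated left $\operatorname{End}_\Lambda(N)$-modules are exactly the modules $\operatorname{Hom}_\Lambda(N,Y)$. Since $\Lambda\in\mathcal C$, such a module is projective if and only if $Y\in\mathcal C$. Its syzygy is $\operatorname{Hom}_\Lambda(N,\Omega_{\mathcal C}Y)$. For a vertex $Y$, its projective dimension is therefore one more than the supremum of the lengths of paths starting at $Y$. As $Q_{\mathcal C}$ is not empty, the assertion follows. ∎

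**2.2.2** The next lemma is a special case of Auslander's theory of morphisms determined by objects (see [ARS; XI], [R2]). We prove it directly.

**Lemma** *There is an arrow $Y\to Z$ in $Q_{\mathcal C}$ if and only if some $h:\tau^-Z\to Y$ satisfies $h\notin[\mathcal C]$ and $v_Zh\in[\mathcal C]$.*

*Proof.* Consider commutative diagrams with exact rows
$$\begin{array}{ccccccccc}
0&\to&Z&\xrightarrow{u_Z}&\theta Z&\xrightarrow{v_Z}&\tau^-Z&\to&0\\
&&\downarrow s&&\downarrow&&\downarrow h\\
0&\to&\Omega_{\mathcal C}Y&\to&C&\xrightarrow{\ b\ }&Y&\to&0,
\end{array}$$
where $b$ is the approximation. Every $s$ occurs in such a diagram, because no map $Z\to C$ is a split monomorphism. A map $h$ occurs exactly when $v_Zh\in[\mathcal C]$.

In any morphism of short exact sequences of this shape, $h$ factors through $b$ if and only if $s$ factors through $u_Z$. Hence $h\notin[\mathcal C]$ if and only if $s$ is a split monomorphism. ∎

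**2.2.3** The following is also well known (cf. [ARS; X.1], [I2; 5.1.3]).

**Lemma** *Let $Z\notin\mathcal X$ be indecomposable. In $\mathfrak M_\Lambda/[\mathcal X]$, the map $u_Z$ is a source map and $v_Z$ is a weak cokernel of it. Moreover, $v_Z\in[\mathcal X]$ if and only if $Z\in\widehat{\mathcal X}$.*

*Proof.* The map $u_Z$ clearly remains left almost split. Any map in $[\mathcal X]$ starting at $Z$ has the form $u_Z\psi$ with $\psi\in[\mathcal X]$. So if $u_Z\varphi\equiv u_Z\varphi'$ modulo $[\mathcal X]$, we can change $\varphi$ by an element of $[\mathcal X]$ to obtain equality. Taking $\varphi'=1$ gives left minimality, and taking $\varphi'=0$ gives the weak cokernel property.

If $Z\in\widehat{\mathcal X}$, then the source or the target of $v_Z$ is in $\mathcal X$. Conversely, suppose that $v_Z=\alpha\beta$ factors through $\mathcal X$ and that $\tau^-Z\notin\mathcal X$. Then $\beta$ is not a split epimorphism, so $\beta=\beta'v_Z$. By right minimality of $v_Z$, the map $\alpha\beta'$ is invertible. Hence $\theta Z\in\mathcal X$. ∎

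**2.2.4 Proof of 2.2** (1) By 2.2.3, an indecomposable $Z\notin\mathcal X$ lies in $\widehat{\mathcal X}$ exactly when its source map in $\mathfrak M_\Lambda/[\mathcal X]$ is an epimorphism. This property is preserved by $F$.

(2) Source maps are unique up to isomorphism. So are non-zero weak cokernels whose targets have local endomorphism rings. Indeed, two of them satisfy $v_1=v\alpha$ and $v=v_1\beta$, and $v,v_1\neq0$ forces $\alpha\beta$ and $\beta\alpha$ to be invertible.

Thus, for $Z\notin\widehat{\mathcal X}$, the functor $F$ sends $v_Z$ to $v_{FZ}$, up to isomorphisms of source and target. By 2.2.2, $F$ induces an isomorphism $Q_{\mathcal C}\cong Q_{\mathcal C'}$. Now 2.2.1 gives the equality for $g$. Taking infima over larger subcategories gives the equality for $r$.

(3) Since $r_\Lambda$ is monotone, its supremum can be taken over the subcategories $\mathcal C\supseteq\widehat{\mathcal X}$. Apply (2).

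(4) By (1) and (2), it suffices to show that $\operatorname{rep.dim}\Lambda=r_\Lambda(\widehat{\mathcal X})$. The inequality $\le$ is clear. For the converse we use the idea of [I2; 5.4.1]. Let $\mathcal C\ni\Lambda\oplus D\Lambda$ be finite, and put $\mathcal C^+:=\operatorname{add}(\mathcal C\cup\widehat{\mathcal X})$.

An indecomposable $Z\in\mathcal C^+$ outside $\mathcal C$ is not injective. So $\tau^-Z$ is not projective, and $\theta Z$ must be projective. Every map from $Z$ to an indecomposable $Y\notin\mathcal C^+$ factors through $\theta Z\in\mathcal C$. Hence the minimal right $\mathcal C$-approximation of $Y$ is also its minimal right $\mathcal C^+$-approximation. Therefore $Q_{\mathcal C^+}$ is a subquiver of $Q_{\mathcal C}$, and 2.2.1 gives $r_\Lambda(\widehat{\mathcal X})\le g_\Lambda(\mathcal C^+)\le g_\Lambda(\mathcal C)$. ∎
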